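\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of interior Sobolev and Nikol'skii regularity]{A short proof of the interior Sobolev and Nikol'skii regularity for non-local equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cozzi's interior~$H^{2s-\varepsilon}$ and~$N^{2s,2}$ estimates for weak solutions of linear integro-differential equations of order~$2s$, under the original hypotheses. An elementary commutator bound moves the equation to the whole space, where a single test with a difference of the solution gives both estimates. Integrating the same inequality over the translations, we also remove the loss of~$\varepsilon$.
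\end{abstract}

\maketitle

\section{Introduction}

Let~$A$ be a uniformly elliptic matrix with Lipschitz entries. If~$u$ is a weak solution of~$-\dive(A \nabla u) = f$ in an open set~$\Omega \subset \R^n$ and~$f \in L^2(\Omega)$, then~$u \in H^2_\loc(\Omega)$. The proof can be split in two independent steps. First, the product of~$u$ with a cut-off function solves an equation of the same kind in all of~$\R^n$, again with datum in~$L^2$. Then, Nirenberg's translation method~\cite{N55} is applied in~$\R^n$, where it produces no boundary terms.

\medskip

In this note we carry out these two steps for the non-local equation
\begin{equation} \label{introeq}
\int_{\R^n} \int_{\R^n} (u(x) - u(y)) (\varphi(x) - \varphi(y)) K(x,y) \, dx dy = \int_\Omega f \varphi \, dx,
\end{equation}
tested against functions~$\varphi$ vanishing outside~$\Omega$. Near the diagonal,~$K$ is comparable to~$|x-y|^{-n-2s}$, with~$s \in (0,1)$, and the ratio is~$C^{0,s}$ under simultaneous translations of~$x$ and~$y$. Cozzi~\cite{C17} proved that, for~$f \in L^2(\Omega)$, solutions belong to the Nikol'skii space~$N^{2s,2}_\loc(\Omega)$ and therefore to~$H^{2s-\varepsilon}_\loc(\Omega)$. He left open whether they belong to~$H^{2s}_\loc(\Omega)$.

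The argument of~\cite{C17} localizes and translates at the same time. The test function involves four differences, and a discrete integration by parts on balls leaves remainders which are controlled through the measure of the symmetric difference of two balls. For~$s > 1/2$, these remainders stop the estimate at order~$s + 1/2$, so that it has to be iterated. The proof also relies on a separate Caccioppoli inequality, on equivalent Besov norms in smooth domains and on a covering.

\medskip

Several of the ideas that we use come from other works. Brasco and Lindgren~\cite{BL17}, who consider the fractional~$p$-Laplacian with a differentiable datum, estimate the Gagliardo semi-norm of a first difference and convert this into a bound for the second difference. Diening, Kim, Lee and Nowak~\cite{DKLN24}, for the same operator, cut off the solution and treat the long-range interactions as a datum before taking differences. Closest to us is the paper~\cite{BWZ17} by Biccari, Warma and Zuazua. They obtain~$H^{2s}_\loc$ regularity for the Dirichlet fractional Laplacian by showing that the cut-off solution satisfies an equation in~$\R^n$ with datum in~$L^2$. See also~\cite{FKM20} for the commutator of~$(-\Delta)^s$ with a cut-off function. The kernels in all these results are translation invariant.

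For variable kernels, higher differentiability under weaker continuity assumptions than that of~\cite{C17} has been established by more elaborate perturbative methods: we mention~\cite{MSY20}, for orders below~$\min \{ 1, 2s \}$, and~\cite{KNS22}, for~$s > 1/2$ and measure data. For equations in non-divergence form in the whole space, estimates of the full order~$2s$ are given in~\cite{DK12} and, for kernels depending on the point, in~\cite{DJK21}.

\medskip

Our proof rests on one observation. Under the hypotheses of~\cite{C17}, the commutator of the (truncated) operator with a cut-off function maps~$H^s$ to~$L^2$, for the simple reason that~$1 + s > 2s$. Being antisymmetric, it also maps~$L^2$ to~$H^{-s}$. The second bound gives the Caccioppoli inequality and the first one then moves the equation to~$\R^n$. There, the translation method takes a few lines and reaches the order~$2s$ at once, for every~$s \in (0,1)$. No iteration, case distinction, covering or Besov space theory is involved.

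A brief additional argument, which is not needed for the theorems of~\cite{C17}, shows that in fact~$u \in H^{2s}_\loc(\Omega)$. This is to be expected in view of~\cite{BWZ17, DJK21}, but we are not aware of a reference for the present class of equations.

The hypotheses and the results are spelled out in the next section.

\section{Definitions and formal statements} \label{defsec}

The setting is that of~\cite{C17}. Fix~$n \ge 1$,~$s \in (0,1)$ and positive constants~$\beta$,~$\lambda \le \Lambda$,~$M$,~$\Gamma$. We consider a measurable kernel~$K : \R^n \times \R^n \to [0,+\infty]$ such that, for a.a.~$x, y, z \in \R^n$,
\begin{align}
\label{Ksym} & K(x,y) = K(y,x), \\
\label{Knear} & \lambda \le |x-y|^{n+2s} K(x,y) \le \Lambda && \mbox{if } |x-y| < 1, \\
\label{Kfar} & |x-y|^{n+\beta} K(x,y) \le M && \mbox{if } |x-y| \ge 1, \\
\label{Kreg} & |x-y|^{n+2s} |K(x+z,y+z) - K(x,y)| \le \Gamma |z|^s && \mbox{if } |x-y|, |z| < 1.
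\end{align}

For an open set~$\Omega \subset \R^n$, let~$X(\Omega)$ consist of the measurable~$u : \R^n \to \R$ with~$u|_\Omega \in L^2(\Omega)$ and
$$
\iint_{\{ x \in \Omega \ {\rm or} \ y \in \Omega \}} |u(x) - u(y)|^2 K(x,y) \, dx dy < +\infty,
$$
and let~$X_0(\Omega)$ consist of those which vanish a.e. in~$\R^n \setminus \Omega$. Write~$\E_K(u,\varphi)$ for the left-hand side of~\eqref{introeq}. A \emph{solution} with datum~$f \in L^2(\Omega)$ is a function~$u \in X(\Omega)$ for which
\begin{equation} \label{maineq}
\E_K(u,\varphi) = \int_\Omega f \varphi \, dx \quad \mbox{for all } \varphi \in X_0(\Omega).
\end{equation}
Growth at infinity is measured in the space~$L^1_\beta(\R^n)$, with norm
$$
\| u \|_{L^1_\beta(\R^n)} := \int_{\R^n} \frac{|u(x)|}{1 + |x|^{n+\beta}} \, dx.
$$
All our estimates have the same right-hand side, namely
$$
D := \| u \|_{L^2(\Omega)} + \| u \|_{L^1_\beta(\R^n)} + \| f \|_{L^2(\Omega)}.
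$$

The main theorem of~\cite{C17} reads as follows.

\begin{theorem}[Cozzi] \label{sobthm}
Suppose that~$K$ satisfies~\eqref{Ksym}--\eqref{Kreg}, that~$f \in L^2(\Omega)$ and that~$u \in X(\Omega) \cap L^1_\beta(\R^n)$ solves~\eqref{maineq}. Then, for every open set~$\Omega' \subset\subset \Omega$ and every~$\varepsilon \in (0,s)$, we have~$u \in H^{2s-\varepsilon}(\Omega')$ and
$$
\| u \|_{H^{2s-\varepsilon}(\Omega')} \le C D,
$$
where~$C$ depends only on~$n$,~$s$,~$\beta$,~$\lambda$,~$\Lambda$,~$M$,~$\Gamma$,~$\Omega$,~$\Omega'$ and~$\varepsilon$.
\end{theorem}

It comes with a sharper estimate, expressed in terms of differences. Set~$\tau_z u := u(\cdot + z)$,~$\Delta_z u := \tau_z u - u$ and~$\Delta_z^2 := \Delta_z \Delta_z$. The Nikol'skii space~$N^{2s,2}(U)$ over an open set~$U$ is defined by the norm
$$
\| u \|_{N^{2s,2}(U)} := \| u \|_{L^2(U)} + \sup_{z \ne 0} |z|^{-2s} \| \Delta_z^2 u \|_{L^2(U_{2z})},
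$$
where~$U_{2z} := \{ x : x, \, x+z, \, x+2z \in U \}$.

\begin{theorem}[Cozzi] \label{nikthm}
Under the hypotheses of Theorem~\ref{sobthm}, for every open set~$\Omega' \subset\subset \Omega$ we have~$u \in N^{2s,2}(\Omega')$ and
$$
\| u \|_{N^{2s,2}(\Omega')} \le C D,
$$
where~$C$ depends only on~$n$,~$s$,~$\beta$,~$\lambda$,~$\Lambda$,~$M$,~$\Gamma$,~$\Omega$ and~$\Omega'$.
\end{theorem}

Our last statement answers the question raised in the introduction of~\cite{C17}.

\begin{theorem} \label{optthm}
Theorem~\ref{sobthm} also holds with~$\varepsilon = 0$.
\end{theorem}

By a \emph{cut-off} we mean a function in~$C_0^\infty(\Omega)$ with values in~$[0,1]$. The letter~$c$ stands for positive constants that depend only on~$n$,~$s$,~$\beta$,~$\lambda$,~$\Lambda$,~$M$,~$\Gamma$,~$\Omega$ and on the cut-off and the Sobolev exponents at hand.

\medskip

Section~\ref{prelsec} recalls some elementary facts on Sobolev spaces. The commutator is estimated in Section~\ref{commsec} and the equation is moved to~$\R^n$ in Section~\ref{locsec}. Theorems~\ref{nikthm} and~\ref{sobthm} are proved in Section~\ref{mainsec}, and Theorem~\ref{optthm} in Section~\ref{optsec}.

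\section{Preliminaries on Sobolev spaces} \label{prelsec}

Let~$\langle \cdot, \cdot \rangle$ be the scalar product of~$L^2(\R^n)$. Differences obey the rules
\begin{equation} \label{rules}
\langle \Delta_z v, w \rangle = \langle v, \Delta_{-z} w \rangle \quad \mbox{and} \quad \Delta_z (v w) = v \, \Delta_z w + (\Delta_z v) \, \tau_z w.
\end{equation}

For~$t \ge 0$, we use on~$H^t(\R^n)$ the norm given by~$\| v \|_t^2 := \int (1 + |\xi|^2)^t |\hat v(\xi)|^2 \, d\xi$, normalized so that~$\| \cdot \|_0$ is the~$L^2$ norm. For~$v \in H^t(\R^n)$ and~$\theta \in (0,1)$,
\begin{gather}
\label{diff} \| \Delta_z v \|_t \le 2 |z|^\theta \| v \|_{t+\theta}, \\
\label{equiv} c^{-1} \| v \|_{t+\theta}^2 \le \| v \|_t^2 + \int_{B_1} \| \Delta_z v \|_t^2 \, \frac{dz}{|z|^{n+2\theta}} \le c \| v \|_{t+\theta}^2,
\end{gather}
where the value~$+\infty$ is allowed. Indeed,~$\Delta_z$ multiplies~$\hat v$ by~$e^{i z \cdot \xi} - 1$, whose modulus is at most~$2 |z|^\theta |\xi|^\theta$. Moreover,
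\begin{equation} \label{symbol}
\int_{B_1} \frac{|e^{i z \cdot \xi} - 1|^2}{|z|^{n+2\theta}} \, dz = |\xi|^{2\theta} \int_{B_{|\xi|}} \frac{|e^{i z_1} - 1|^2}{|z|^{n+2\theta}} \, dz,
\end{equation}
and the last integral is bounded above for all~$\xi$ and away from zero for~$|\xi| \ge 1$.

We take two further standard facts from~\cite[Sections~3 and~5]{DPV12}. First, for~$t \in (0,2)$ the norm~$\| \cdot \|_t$ is equivalent to the Sobolev--Slobodeckij norm on~$\R^n$, so that~$\| v \|_{H^t(U)} \le c \| v \|_t$ for all open sets~$U$. Second, the product of a cut-off and a function in~$H^s_\loc(\Omega)$ belongs to~$H^s(\R^n)$.

Note finally that~$X(\Omega) \subset H^s_\loc(\Omega)$, by the lower bound in~\eqref{Knear}. By the upper bounds in~\eqref{Knear} and~\eqref{Kfar}, every function in~$H^s(\R^n)$ that vanishes outside~$\Omega$ belongs to~$X_0(\Omega)$.

\section{A commutator estimate} \label{commsec}

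We work with the part~$\E$ of the form~$\E_K$ that comes from the region~$|x-y| < 1$. For~$h \in B_1$, set
$$
a_h(x) := |h|^{n+2s} K(x, x+h) \quad \mbox{and} \quad d\mu(h) := |h|^{-n-2s} \, dh.
$$
The substitution~$y = x + h$ gives
$$
\E(v,\varphi) = \int_{B_1} \langle a_h \Delta_h v, \Delta_h \varphi \rangle \, d\mu(h) \quad \mbox{for } v, \varphi \in H^s(\R^n).
$$
By~\eqref{Knear} and~\eqref{Kreg}, for a.a.~$h \in B_1$ we have~$\lambda \le a_h \le \Lambda$ a.e. and\footnote{Fubini's theorem gives~\eqref{areg} for a.a.~$z \in B_1$. The bound extends to all~$z \in B_1$ because~$z \mapsto \tau_z a_h$ is continuous in~$L^1_\loc(\R^n)$. In particular, the choice~$z = -h$ is allowed.}
\begin{equation} \label{areg}
\| \Delta_z a_h \|_{L^\infty} \le \Gamma |z|^s \quad \mbox{for all } z \in B_1.
\end{equation}
From~$a_h \ge \lambda$ and~\eqref{equiv} we get
\begin{equation} \label{coerc}
\| v \|_s^2 \le c \left( \E(v,v) + \| v \|_0^2 \right).
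\end{equation}

\begin{lemma} \label{commlem}
Let~$\eta$ be a cut-off. Then, for all~$w, \varphi \in H^s(\R^n)$,
$$
|\E(\eta w, \varphi) - \E(w, \eta \varphi)| \le c \min \big\{ \| w \|_s \| \varphi \|_0, \, \| w \|_0 \| \varphi \|_s \big\}.
$$
\end{lemma}

\begin{proof}
The left-hand side does not change when~$w$ and~$\varphi$ are exchanged, so it is enough to bound it by~$c \| w \|_s \| \varphi \|_0$. Expanding the products, we see that
$$
\Delta_h (\eta w) \, \Delta_h \varphi - \Delta_h w \, \Delta_h (\eta \varphi) = (\Delta_h \eta) \left( w \, \tau_h \varphi - \varphi \, \tau_h w \right).
$$
We multiply by~$a_h$, integrate, and translate the first term on the right by~$-h$. With~$b_h := a_h \Delta_h \eta$, this gives
$$
\E(\eta w, \varphi) - \E(w, \eta \varphi) = \int_{B_1} \langle F_h, \varphi \rangle \, d\mu(h),
$$
where
$$
F_h := \tau_{-h} (b_h w) - b_h \tau_h w = (\Delta_{-h} b_h) \, \tau_{-h} w + b_h \left( \Delta_{-h} w - \Delta_h w \right).
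$$
As~$|\Delta_h \eta| \le c |h|$ and~$|\Delta_{-h} \Delta_h \eta| \le c |h|^2$, we have~$|b_h| \le c |h|$ and, by~\eqref{rules} and~\eqref{areg},~$|\Delta_{-h} b_h| \le c |h|^{1+s}$. Together with~\eqref{diff}, these bounds yield~$\| F_h \|_0 \le c |h|^{1+s} \| w \|_s$. The lemma follows, since~$\int_{B_1} |h|^{1+s} \, d\mu(h)$ is finite for~$s < 1$.
\end{proof}

\section{Reduction to the whole space} \label{locsec}

From now on,~$K$,~$f$ and~$u$ are as in Theorem~\ref{sobthm}. Each of the two bounds of Lemma~\ref{commlem} gives one half of the next statement.

\begin{proposition} \label{locprop}
Let~$\eta$ be a cut-off and~$v := \eta u \in H^s(\R^n)$. Then,
\begin{gather}
\label{cacc} \| v \|_s \le c D, \\
\label{global} |\E(v,\varphi)| \le c D \| \varphi \|_0 \quad \mbox{for all } \varphi \in H^s(\R^n).
\end{gather}
\end{proposition}

\begin{proof}
Let~$S := \supp \eta$. Choose~$r \in (0,1)$ and a cut-off~$\zeta$ equal to~$1$ on~$S + B_r$. Then~$w := \zeta u$ belongs to~$H^s(\R^n)$ and~$\eta w = v$.

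Given~$\varphi \in H^s(\R^n)$, set~$\psi := \eta \varphi \in X_0(\Omega)$. The integrands of~$\E(w,\psi)$ and~$\E_K(u,\psi)$ agree for~$|x-y| < r$. Indeed, both vanish unless~$x$ or~$y$ lies in~$S$, and in that case~$w = u$ at both points. On the other hand, for~$x \in S$ and~$|x-y| \ge r$ we have~$K(x,y) \le c / (1 + |y|^{n+\beta})$, by~\eqref{Knear} and~\eqref{Kfar}. Using~$|w| \le |u|$ and~\eqref{Ksym}, we obtain
$$
|\E(w,\psi) - \E_K(u,\psi)| \le c \int_S |\psi(x)| \int_{\R^n} \frac{|u(x)| + |u(y)|}{1 + |y|^{n+\beta}} \, dy \, dx \le c D \| \varphi \|_0.
$$
By the equation,~$|\E_K(u,\psi)| \le D \| \varphi \|_0$. Thus~$|\E(w, \eta \varphi)| \le c D \| \varphi \|_0$, and Lemma~\ref{commlem} gives
\begin{equation} \label{both}
|\E(v,\varphi)| \le c D \| \varphi \|_0 + c \min \big\{ \| w \|_s \| \varphi \|_0, \, \| w \|_0 \| \varphi \|_s \big\}.
\end{equation}

Take~$\varphi = v$ and use the second entry of the minimum. Since~$\| v \|_0$ and~$\| w \|_0$ are at most~$D$, we deduce from~\eqref{coerc} that~$\| v \|_s^2 \le c D \| v \|_s$. This proves~\eqref{cacc} for every cut-off. In particular, it holds for~$\zeta$, that is,~$\| w \|_s \le c D$. The first entry of the minimum in~\eqref{both} now gives~\eqref{global}.
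\end{proof}

\section{Proofs of Theorems~\ref{nikthm} and~\ref{sobthm}} \label{mainsec}

Fix a cut-off~$\eta$ equal to~$1$ on~$\Omega'$ and let~$v := \eta u$, so that~$v = u$ in~$\Omega'$.

\begin{proof}[Proof of Theorem~\ref{nikthm}]
Let~$z \in B_1$. Since differences commute with each other,~\eqref{rules} gives
\begin{align*}
\E(v, \Delta_{-z} \Delta_z v) & = \int_{B_1} \langle \Delta_z (a_h \Delta_h v), \Delta_h \Delta_z v \rangle \, d\mu(h) \\
& = \E(\Delta_z v, \Delta_z v) + \int_{B_1} \langle (\Delta_z a_h) \, \tau_z \Delta_h v, \Delta_h \Delta_z v \rangle \, d\mu(h).
\end{align*}
Hence, by~\eqref{areg},
\begin{equation} \label{key}
\E(\Delta_z v, \Delta_z v) \le \E(v, \Delta_{-z} \Delta_z v) + \Gamma |z|^s \int_{B_1} \| \Delta_h v \|_0 \| \Delta_h \Delta_z v \|_0 \, d\mu(h).
\end{equation}
Both terms on the right are at most~$c D |z|^s \| \Delta_z v \|_s$. For the first, use~\eqref{global} and~\eqref{diff}. For the second, use the Cauchy--Schwarz inequality,~\eqref{equiv} and~\eqref{cacc}. The same bound holds for~$\| \Delta_z v \|_0^2$, by~\eqref{diff} and~\eqref{cacc}. Therefore~\eqref{coerc} yields~$\| \Delta_z v \|_s^2 \le c D |z|^s \| \Delta_z v \|_s$, that is,
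\begin{equation} \label{mainest}
\| \Delta_z v \|_s \le c D |z|^s.
\end{equation}
For~$|z| \ge 1$, this inequality follows directly from~\eqref{cacc}. Applying~\eqref{diff} once more, we conclude that, for all~$z \in \R^n$,
\[
\| \Delta_z^2 u \|_{L^2(\Omega'_{2z})} \le \| \Delta_z^2 v \|_0 \le 2 |z|^s \| \Delta_z v \|_s \le c D |z|^{2s}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobthm}]
We insert~\eqref{cacc} and~\eqref{mainest} in~\eqref{equiv}, with~$t = s$ and~$\theta = s - \varepsilon$, and find
\begin{equation} \label{sobest}
\| v \|_{2s-\varepsilon}^2 \le c D^2 \left( 1 + \int_{B_1} |z|^{2\varepsilon - n} \, dz \right) \le c D^2.
\end{equation}
As~$\| u \|_{H^{2s-\varepsilon}(\Omega')} \le c \| v \|_{2s-\varepsilon}$, the theorem is proved.
\end{proof}

\section{The optimal interior regularity} \label{optsec}

For~$\varepsilon = 0$, the integral in~\eqref{sobest} diverges only logarithmically. To reach this case we return to~\eqref{key} and split the~$2s$ derivatives unevenly between the two factors of its last term. This device is familiar from~\cite{S15, ABES17, MSY20}.

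\begin{proof}[Proof of Theorem~\ref{optthm}]
Let~$v$ be as in Section~\ref{mainsec} and~$\sigma := \frac{1}{4} \min \{ s, 1-s \}$. By the Cauchy--Schwarz inequality and~\eqref{equiv} with~$\theta = s \pm 2\sigma$, followed by~\eqref{diff} and~\eqref{sobest}, the integral in~\eqref{key} is at most
$$
c \| v \|_{s+2\sigma} \| \Delta_z v \|_{s-2\sigma} \le c |z|^{s+\sigma} \| v \|_{s+2\sigma} \| v \|_{2s-\sigma} \le c D^2 |z|^{s+\sigma}.
$$
By~\eqref{global} and the Riesz representation theorem, there is~$g \in L^2(\R^n)$, with~$\| g \|_0 \le c D$, such that~$\E(v,\varphi) + \langle v, \varphi \rangle = \langle g, \varphi \rangle$ for all~$\varphi \in H^s(\R^n)$. We add~$\| \Delta_z v \|_0^2 = \langle v, \Delta_{-z} \Delta_z v \rangle$ to both sides of~\eqref{key} and use~\eqref{coerc} to get
\begin{equation} \label{key2}
c^{-1} \| \Delta_z v \|_s^2 \le \langle g, \Delta_{-z} \Delta_z v \rangle + c D^2 |z|^{2s+\sigma} \quad \mbox{for all } z \in B_1.
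\end{equation}

For~$\delta \in (0,1)$, let~$m_\delta(\xi) := \int_{B_1 \setminus B_\delta} |e^{i z \cdot \xi} - 1|^2 \, d\mu(z)$ and
$$
J_\delta := \int_{B_1 \setminus B_\delta} \| \Delta_z v \|_s^2 \, d\mu(z) = \int_{\R^n} m_\delta(\xi) (1 + |\xi|^2)^s |\hat v(\xi)|^2 \, d\xi.
$$
The function~$m_\delta$ is bounded, so~$J_\delta$ is finite. Also,~$m_\delta(\xi) \le c |\xi|^{2s}$ by~\eqref{symbol}, whence~$\| m_\delta \hat v \|_{L^2}^2 \le c J_\delta$. Integrating~\eqref{key2} over~$B_1 \setminus B_\delta$ with respect to~$\mu$ and using Plancherel's theorem, we obtain
$$
J_\delta \le c \| g \|_0 \| m_\delta \hat v \|_{L^2} + c D^2 \le c D J_\delta^{1/2} + c D^2,
$$
with~$c$ independent of~$\delta$. Thus~$J_\delta \le c D^2$. We let~$\delta \to 0$ and conclude from~\eqref{cacc} and~\eqref{equiv}, with~$t = \theta = s$, that~$\| u \|_{H^{2s}(\Omega')} \le c \| v \|_{2s} \le c D$.
\end{proof}

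The order~$2s$ cannot be increased: when~$K(x,y) = |x-y|^{-n-2s}$, every function in~$H^{2s}(\R^n)$ solves~\eqref{maineq} for some~$f \in L^2(\Omega)$. For the failure of~$H^{2s}$ regularity up to the boundary when~$s \ge 1/2$, see~\cite[Section~8]{C17}.

\end{document}
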